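\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\newcommand{\lm}{\lambda}
\newcommand{\bl}{\bar\lambda}
\newcommand{\pal}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title{A Short Construction of the Frobenius Manifold\\ for the 2D Toda Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short self-contained proof of the theorem of Carlet, Dubrovin and
Mertens that pairs of analytic Lax symbols of the 2D Toda hierarchy form a
semisimple Frobenius manifold with an explicit potential. The proof rests on
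one formula, which expresses the product of tangent vectors as a division with
remainder.
\end{abstract}

\section{Introduction}

\subsection{Frobenius manifolds and the 2D Toda hierarchy}

A Frobenius manifold \cite{D} encodes a solution of the WDVV equations together
with a dispersionless integrable hierarchy. It is a manifold with a metric
$\langle~,~\rangle$, a product of tangent vectors and two vector fields $e$,
$E$, subject to the following axioms.
\begin{enumerate}
\item[(F1)] The product is commutative and associative with unit $e$, and
$\langle X\cdot Y,Z\rangle=\langle X,Y\cdot Z\rangle$.
\item[(F2)] The Levi-Civita connection $\nabla$ has zero curvature, and
$\nabla e=0$.
\item[(F3)] Locally there is a function $F$ with
$\langle X\cdot Y,Z\rangle=XYZF$ for all flat vector fields $X$, $Y$, $Z$.
\item[(F4)] $\nabla\nabla E=0$, and the Lie derivative along $E$ multiplies the
product by $1$ and the metric by a constant $2-d$.
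\end{enumerate}
The manifold is \emph{semisimple} if, on an open dense subset, the tangent
algebras are isomorphic to algebras of functions with pointwise multiplication.

G.~Carlet, B.~Dubrovin and L.~Ph.~Mertens \cite{CDM} found an
infinite-dimensional example attached to the dispersionless 2D Toda hierarchy
\cite{UT,TT}. The purpose of this paper is to give a simpler proof of their
main theorem.

\subsection{The manifold of Lax symbols}

Let $\cH$ be the algebra of functions $f=\sum f_kz^k$ holomorphic near the unit
circle $S^1$. We write $f_{<0}$, $f_{\geq0}$, etc.\ for the truncations of the
Laurent series, $\cH_{<0}$, $\cH_{\geq0}$, etc.\ for the corresponding
subspaces, and
\[
D=z\frac{\pal}{\pal z},\qquad
[f]=f_0=\frac1{2\pi i}\oint_{S^1}f\,\frac{dz}z,\qquad\text{so that}\quad [Df]=0.
\]
Let $M$ be the affine space of pairs of elements of $\cH$ of the form
\[
\lm=z+\sum_{k\leq0}u_kz^k,\qquad \bl=\sum_{k\geq-1}\bar u_kz^k
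\]
(the bar is only a label), and put $w=\lm+\bl$. The open subset $M_0\subset M$
consists of the pairs for which $\bar u_{-1}\neq0$, the derivative $w'$ has no
zeros on $S^1$, and $w|_{S^1}$ parametrizes a simple curve $\Gamma$ going once
counterclockwise around $0$. In particular $\log(w/z)\in\cH$. We set
$u=\log\bar u_{-1}$ and $v=\bar u_0$, choosing branches of logarithms locally.
Since
\begin{equation}\label{coord}
\bl=w_{>0}-z+v+\frac{e^u}z,\qquad \lm=w-\bl,
\end{equation}
the triple $(w,u,v)\in\cH\oplus\mathbb C^2$ is a local chart.

A tangent vector $X$ acts by directional differentiation at fixed $z$. It is
identified with the pair $(X\lm,X\bl)\in\cH_{\leq0}\oplus\cH_{\geq-1}$. A
covector is a functional of the form
\begin{equation}\label{cov}
\xi(X)=[\,a\,X\lm+\bar a\,X\bl\,],\qquad a,\bar a\in\cH .
\end{equation}
The pair $(a,\bar a)$ is determined by $\xi$ modulo $\cH_{<0}\oplus\cH_{>1}$.
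In \cite{CDM} the same covector is written as
$(a_{\geq0}/z,\ \bar a_{\leq1}/z)$.

Denote by $d\lm(p)$, $|p|>1$, and $d\bl(p)$, $0<|p|<1$, the covectors
$X\mapsto X\lm(p)$ and $X\mapsto X\bl(p)$. For $\alpha,\beta\in\{\lm,\bl\}$ the
product and the inner product of \cite{CDM} are
\begin{align}
d\alpha(p)\cdot d\beta(q)&=\frac{pq}{p-q}
 \bigl(\alpha'(p)\,d\beta(q)-\beta'(q)\,d\alpha(p)\bigr),\label{coprod}\\
\langle d\alpha(p),d\beta(q)\rangle_*&=\frac{pq}{p-q}
 \bigl(\epsilon(\alpha)\beta'(q)-\epsilon(\beta)\alpha'(p)\bigr),\label{cometric}
\end{align}
where $\epsilon(\lm)=1$ and $\epsilon(\bl)=-1$. They are extended bilinearly by
writing \eqref{cov}, for small $\delta>0$, as
\[
\xi=\frac1{2\pi i}\oint_{|p|=1+\delta}a(p)\,d\lm(p)\,\frac{dp}p
+\frac1{2\pi i}\oint_{|p|=1-\delta}\bar a(p)\,d\bl(p)\,\frac{dp}p .
\]
The kernels have no pole at $p=q$ when $\alpha=\beta$. In each variable they
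are bounded at $\infty$ and have at most a simple pole at $0$. Hence the
extension does not depend on the choice of $(a,\bar a)$.

\subsection{Main results. The Frobenius structure and its tangent algebras}

\begin{theorem}[Carlet, Dubrovin, Mertens]\label{main}
The product \eqref{coprod} and the inner product \eqref{cometric} make $M_0$ a
semisimple Frobenius manifold with $d=1$. Its unit and Euler vector field are
\[
e=(-1,1),\qquad E=(\lm-D\lm,\ \bl-D\bl),
\]
and its potential is
\begin{equation}\label{pot}
\begin{split}
F={}&\frac12\frac1{(2\pi i)^2}\oint\!\!\oint_{|z_1|<|z_2|}
\frac{w(z_1)}{z_1}\frac{w(z_2)}{z_2}\log\frac{z_2-z_1}{z_2}\,dz_1\,dz_2\\
&+\frac12(\bar u_0-u_0)\Bigl(\Bigl[w\log\frac wz\Bigr]-u_0-\bar u_0\Bigr)
+\frac12\bar u_0^2\log\bar u_{-1}+\bar u_{-1}+u_{-1}+\bar u_{-1}\bar u_1 .
\end{split}
\end{equation}
\end{theorem}

We obtain associativity and semisimplicity together, by identifying the tangent
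algebra at every point. Let $C$ consist of the zeros of $\lm'$ in $|z|>1$ and
the zeros of $\bl'$ in $0<|z|<1$. This set is finite, because $\lm'$ and
$z^2\bl'$ are nonzero holomorphic functions on the respective closed discs. For
$p\in C$ let $J_p$ be the ring of holomorphic germs at $p$, taken modulo $\lm'$
if $|p|>1$ and modulo $\bl'$ if $|p|<1$. Define
\begin{equation}\label{chi}
\chi(X)=\frac{\lm'\,X\bl-\bl'\,X\lm}{w'}\in\cH,\qquad
J_p\ni\chi_p(X)=\begin{cases}-X\lm,&|p|>1,\\ \phantom{-}X\bl,&|p|<1.\end{cases}
\end{equation}

\begin{prop}\label{jacobi}
At every point of $M_0$ the maps \eqref{chi} form an isomorphism of the tangent
algebra onto $\cH\oplus\bigoplus_{p\in C}J_p$.
\end{prop}

Both statements are proved in Section \ref{sec2}. The starting point is that on
tangent vectors the product \eqref{coprod} becomes
\begin{equation}\label{prod}
X\cdot Y=\bigl(A\,D\lm-X\lm\,Y\lm,\ \ X\bl\,Y\bl-\bar A\,D\bl\bigr),
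\end{equation}
where
\begin{equation}\label{AA}
A=\Bigl(\frac{Xw\,Yw}{Dw}\Bigr)_{<0}+\frac{e^u}z\,Xu\,Yu,\qquad
\bar A=\frac{Xw\,Yw}{Dw}-A .
\end{equation}
Up to sign, the components of $X\cdot Y$ are thus remainders of $X\lm\,Y\lm$
and $X\bl\,Y\bl$ upon division by $D\lm$ and $D\bl$. This leads to Proposition
\ref{jacobi}. For flat $X$ and $Y$ the quotients satisfy $DA=XY\lm$ and
$D\bar A=XY\bl$. This reduces (F3) to integration by parts, and by polarization
it is enough to differentiate $F$ along a single flat field.

For comparison, the proof in \cite{CDM} builds flat coordinates by a
Riemann--Hilbert factorization and rewrites $F$ through the trilogarithm. It
then matches the third derivatives, case by case, with an auxiliary trilinear
form, and identifies that form with \eqref{coprod} by a further long
calculation. None of these steps occurs below. In Section \ref{sec3}, which the
proof does not use, we read off from \eqref{prod} the Lax form of the primary
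flows.

\begin{remark}
G.~Carlet and L.~Ph.~Mertens \cite{CM} wrote the connection and the tangent
product in the chart $(w,u,v)$. G.~Carlet and F.~Hern\'andez Iglesias \cite{CH}
corrected a sign in that product and showed that the canonical coordinates of
\cite{CDM} must be supplemented by the critical values of $-\lm$ and $\bl$.
Under genericity assumptions they proved that \eqref{chi} is a linear
isomorphism diagonalizing multiplication by $E$. Both papers start from Theorem
\ref{main}. Proposition \ref{jacobi} extends the isomorphism of \cite{CH} to
all of $M_0$, and here it serves to prove that theorem.
\end{remark}

\begin{remark}
The method of \cite{CDM} was adapted to other manifolds, and streamlined, by
C.-Z.~Wu and D.~Xu \cite{WX}, C.-Z.~Wu and D.~Zuo \cite{WZ}, and S.~Ma,
C.-Z.~Wu and D.~Zuo \cite{MWZ}. A general $r$-matrix scheme is due to
B.~Szablikowski \cite{Sz}. Integrating the kernel in only one variable, as we
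do in \eqref{V}, is done in \cite{WZ} for the metric, and the Whitham analogue
of \eqref{V} is in \cite{MWZ}. The freedom in the choice of $(a,\bar a)$ is
used in \cite{CM,MWZ}. The link between the quotient of a division and the
second derivatives of a superpotential is classical in Landau--Ginzburg theory
\cite{Sa,DVV}. It also underlies the open WDVV equations, which S.~Ma \cite{Ma}
solved for the Whitham manifolds.
\end{remark}

\section{Construction of the Frobenius structure}\label{sec2}

We first transfer the data to the tangent space. Put $\vp_X=Xw/Dw\in\cH$ and
\begin{equation}\label{metric}
\langle X,Y\rangle=[\vp_X\vp_Y\,Dw]+Xu\,Yv+Xv\,Yu,\qquad
X^\flat=\langle X,\cdot\,\rangle .
\end{equation}

\begin{lemma}\label{tangent}
The map $X\mapsto X^\flat$ is a bijection from vectors to covectors. It carries
\eqref{metric} to \eqref{cometric} and \eqref{prod} to \eqref{coprod}. The
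product \eqref{prod} is commutative with unit $e$, and
$\langle X\cdot Y,Z\rangle$ is totally symmetric.
\end{lemma}

\begin{proof}
By \eqref{coord}, the covectors are exactly the functionals
$Y\mapsto[f\,Yw]+c_1Yv+c_2Yu$, with uniquely determined $f\in\cH$ and
$c_1,c_2\in\mathbb C$. Such a functional equals $X^\flat$ precisely when
$(\vp_X,Xu,Xv)=(f,c_1,c_2)$. This gives the bijection.

Let $\xi$ be the covector \eqref{cov}, let $Y$ be a vector, and put
\[
g=a\,Y\lm+\bar a\,Y\bl,\qquad h=a\,D\lm+\bar a\,D\bl .
\]
Evaluate \eqref{coprod} on $Y$ and integrate in $q$, moving both contours to
$S^1$:
\[
\bigl(d\alpha(p)\cdot\xi\bigr)(Y)=\frac1{2\pi i}\oint_{S^1}
\frac{q\,g(q)\,D\alpha(p)-p\,h(q)\,Y\alpha(p)}{p-q}\,\frac{dq}q .
\]
Expanding $1/(p-q)$ for $|p|>1$ and for $|p|<1$, we find for every covector
$\zeta$
\begin{equation}\label{V}
(\zeta\cdot\xi)(Y)=\zeta(V),\qquad
V=\bigl(g_{<0}\,D\lm-h_{\leq0}\,Y\lm,\ \ h_{>0}\,Y\bl-g_{\geq0}\,D\bl\bigr)
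\in\cH_{\leq0}\oplus\cH_{\geq-1}.
\end{equation}
Now take $\xi=X^\flat$. Since $Y\bl=e^uYu/z+Yv+O(z)$, we may choose
\[
a=\vp_X,\qquad\bar a=\vp_X+m,\qquad m=Xu+e^{-u}z\,Xv .
\]
Then $g=\vp_XYw+m\,Y\bl$ and $h=X\lm+(X\bl+m\,D\bl)$. The last bracket is
$O(z)$, because $D\bl=-e^u/z+O(z)$. Therefore
\[
g_{<0}=A,\qquad g_{\geq0}=\bar A+m\,Y\bl,\qquad
h_{\leq0}=X\lm,\qquad h_{>0}=X\bl+m\,D\bl .
\]
The terms with $m$ cancel in \eqref{V}, and $V$ becomes the vector $X\cdot Y$
of \eqref{prod}. Thus
\begin{equation}\label{three}
(Z^\flat\cdot X^\flat)(Y)=\langle Z,X\cdot Y\rangle .
\end{equation}
The left side is symmetric in $Z,X$ by \eqref{coprod}, and the right side is
symmetric in $X,Y$ by \eqref{prod}. So both are totally symmetric, and
$Z^\flat\cdot X^\flat=(Z\cdot X)^\flat$. For $Y=e$ we have $Yw=Yu=0$, hence
$A=\bar A=0$ and $X\cdot e=X$. Finally, \eqref{cometric} is the value of
\eqref{coprod} on $e$, so \eqref{three} gives
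$\langle Z^\flat,X^\flat\rangle_*=\langle Z,X\rangle$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{jacobi}]
The function $A$ is holomorphic for $|z|>1$ and $\bar A$ for $0<|z|<1$. So each
$\chi_p$ is multiplicative by \eqref{prod}. The definition of $\chi$ can be
written as
\begin{equation}\label{split}
X\lm=\vp_XD\lm-\chi(X),\qquad X\bl=\vp_XD\bl+\chi(X).
\end{equation}
From \eqref{prod} and $A+\bar A=\vp_X\vp_YDw$ we get
\[
Dw\;\chi(X\cdot Y)=D\lm\,X\bl\,Y\bl+D\bl\,X\lm\,Y\lm
-\vp_X\vp_Y\,D\lm\,D\bl\,Dw .
\]
On substituting \eqref{split}, all terms containing $\vp_X$ or $\vp_Y$ cancel,
and $Dw\,\chi(X)\chi(Y)$ remains. So $\chi$ is multiplicative too.

Suppose that $\chi(X)$ and all $\chi_p(X)$ vanish. By \eqref{split}, $\vp_X$
continues as $X\lm/D\lm$ to $|z|>1$ and as $X\bl/D\bl$ to $|z|<1$. These
quotients have no poles on $C$. The first vanishes at $\infty$, and the second
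is regular at $0$ because $\bar u_{-1}\neq0$. By Liouville's theorem $\vp_X=0$,
and then $X=0$ by \eqref{split}.

For surjectivity, represent an element of $\cH\oplus\bigoplus J_p$ by a
holomorphic function $f$ on a small neighbourhood $U$ of the compact set
$K=S^1\cup C$. Let $\rho=f/D\lm$ for $|z|>1$ and $\rho=-f/D\bl$ for $|z|<1$.
This function is holomorphic on $U\setminus K$. Cauchy's formula splits it as
$\rho=\vp-r$, where $\vp$ is holomorphic on $U$, and $r$ is holomorphic on the
complement of $K$ in the Riemann sphere with $r(\infty)=0$. Define
\[
X\lm=r\,D\lm\quad(|z|>1),\qquad X\bl=r\,D\bl\quad(|z|<1).
\]
Near $K$ these functions equal $\vp\,D\lm-f$ and $\vp\,D\bl+f$, so they extend
holomorphically across $K$. The first is bounded at $\infty$ and the second has
at most a simple pole at $0$. Hence $X$ is a tangent vector, and \eqref{chi}
maps it to $f$.
\end{proof}

In particular the product is associative, and (F1) holds. We turn to the
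metric. Define a connection, which is visibly torsion-free, by
\begin{equation}\label{nabla}
(\nabla_XY)w=XYw-D\Bigl(\frac{Xw\,Yw}{Dw}\Bigr),\qquad
(\nabla_XY)u=XYu,\qquad(\nabla_XY)v=XYv .
\end{equation}

\begin{lemma}\label{flatlemma}
The connection \eqref{nabla} preserves the metric and has zero curvature. Every
tangent vector extends locally to a flat field $Y$ of the form
\begin{equation}\label{flat}
Yw=\phi(w)\,Dw,\qquad Yu={\rm const},\qquad Yv={\rm const},
\end{equation}
where $\phi$ is a fixed function holomorphic near $\Gamma$. For flat fields
$X$, $Y$ one has
\begin{equation}\label{second}
XY\lm=DA,\qquad XY\bl=D\bar A .
\end{equation}
\end{lemma}

\begin{proof}
The function $w$ maps a neighbourhood of $S^1$ biholomorphically onto a
neighbourhood of $\Gamma$. So at a given point every element of $\cH$ is of the
form $\phi(w)$, and every vector extends to a field \eqref{flat}. Any vector
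$X$ commutes with $D$, whence
\begin{equation}\label{chain}
X\bigl(\phi(w)\,Dw\bigr)=D\bigl(\phi(w)\,Xw\bigr).
\end{equation}
This says that the fields \eqref{flat} are parallel, so the curvature vanishes.
For two such fields the first term of \eqref{metric} is
$\frac1{2\pi i}\oint_\Gamma\phi_1\phi_2\,dw$, which is locally constant by
Cauchy's theorem. Hence the metric is parallel. Finally, \eqref{coord} and
\eqref{nabla} give for flat $X$, $Y$
\[
XYw=D(A+\bar A),\qquad XY\bl=(XYw)_{>0}+\frac{e^u}z\,Xu\,Yu=D\bar A .
\qedhere
\]
\end{proof}

The unit $e=\pal/\pal v$ is of the form \eqref{flat}, so (F2) holds. The next
lemma is (F3).

\begin{lemma}\label{potlemma}
For flat fields $X$, $Y$, $Z$ one has $XYZF=\langle X\cdot Y,Z\rangle$.
\end{lemma}

\begin{proof}
Both sides are symmetric tensors, the left one being $\nabla^3F$. So we may
take $X=Y=Z$ of the form \eqref{flat}. Denote differentiation along $X$ by a
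dot, write $\vp=\vp_X$ and $W=X\cdot X$, and put
\[
s=\tfrac12(\bl-\lm),\qquad P=A+\bar A=\vp^2Dw,\qquad B=\tfrac12(\bar A-A).
\]
Equations \eqref{second}, and \eqref{chain} applied to $\phi^2$, give
\begin{equation}\label{dots}
\ddot w=DP,\qquad \ddot s=DB,\qquad \dot P=D(\vp P),\qquad \ddot u=\ddot v=0 .
\end{equation}
The components of $W$ in the chart $(w,u,v)$ are
\begin{align}
Ww&=2\dot w\dot s-B\,Dw-P\,Ds,\label{Ww}\\
Wu&=\langle W,e\rangle=\langle X,X\rangle=[P]+2\dot u\dot v,\label{Wu}\\
Wv&=\bigl[(X\bl)^2-\bar A\,D\bl\bigr]=\bigl[(X\bl)^2+\bl\,X^2\bl\bigr]
=\tfrac12X^2[\bl^2]=\dot v^2+X^2(e^u\bar u_1).\label{Wv}
\end{align}

Expanding the logarithm in the double integral \eqref{pot}, we have
$F=G+s_0N+\frac12uv^2$ with
\[
G=-\frac12\sum_{k\geq1}\frac{w_kw_{-k}}k+w_{-1}+e^u\bar u_1,\qquad
N=\Bigl[w\log\frac wz-w\Bigr],\qquad s_0=v-\frac{w_0}2 .
\]
Introduce the skew-symmetric form $\Omega(f,g)=\sum_{k\neq0}f_{-k}g_k/k$ on
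$\cH$. It satisfies
\[
\Omega(f,Dg)=[fg]-[f][g].
\]
By \eqref{coord}, $\bar u_1=w_1-1$, and for $k\geq1$ we have
$s_k=\frac12w_k-\delta_{k1}$ and $s_{-k}=-\frac12w_{-k}+e^u\delta_{k1}$. Hence
\[
\dot G=\Omega(s,\dot w)+\dot u\,e^u\bar u_1 .
\]
Differentiate the first term twice, using \eqref{dots}:
\begin{align*}
X^2\,\Omega(s,\dot w)
&=\Omega(DB,\dot w)+2\,\Omega(\dot s,DP)+\Omega\bigl(s,D^2(\vp P)\bigr)\\
&=[-B\dot w+2P\dot s-\vp P\,Ds]+[B]\,\dot w_0-2\dot s_0[P]\\
&=[\vp\,Ww]+(\dot v-3\dot s_0)[P].
\end{align*}
The last step uses \eqref{Ww} and $[B]=\frac12[P]$, which holds because
$[A]=0$. Together with \eqref{Wv} this gives
\[
X^3G=[\vp\,Ww]+(\dot v-3\dot s_0)[P]+\dot u\,(Wv-\dot v^2).
\]
Next, $\dot N=[\dot w\log(w/z)]$ and $\dot w^2=P\,Dw$, so integration by parts
gives
\[
\ddot N=\Bigl[DP\,\log\frac wz+P\,\frac{Dw}w\Bigr]=[P].
\]
By \eqref{dots}, $[\dot P]=0$ and $\ddot s_0=0$. Therefore
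$X^3\bigl(s_0N+\frac12uv^2\bigr)=3\dot s_0[P]+3\dot u\dot v^2$. Adding $X^3G$
and using \eqref{Wu}, we obtain
\[
X^3F=[\vp\,Ww]+\dot u\,Wv+\dot v\,Wu=\langle X,W\rangle .\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Axiom (F4) comes from a symmetry. For $|c|=1$ the map
\[
S_c:(\lm(z),\bl(z))\mapsto\bigl(c\lm(z/c),\ c\bl(z/c)\bigr)
\]
preserves $M_0$, and $E=\frac d{dc}S_c|_{c=1}$. Say that a quantity $f$ has
weight $k$ if $S_c$, acting on the point and on tangent vectors, replaces it by
$c^kf(z/c)$. Truncations, $D$ and $[~]$ preserve weights. The quantities $\lm$,
$\bl$, $v$, $e^u/z$, $X\lm$, $X\bl$, $Xv$ have weight $1$, while $\vp_X$, $Xu$
and $w/z$ have weight $0$. So the metric \eqref{metric} has weight $1$, and the
product \eqref{prod} has weight $2$, one more than a tangent vector. Pull-back
by $S_c$ thus multiplies both tensors by $c$, and consequently preserves
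$\nabla$. Differentiation at $c=1$ gives (F4) with $d=1$. Likewise $w_k$ has
weight $1-k$ and $u\circ S_c=u+2\log c$. Hence $F\circ S_c=c^2(F+v^2\log c)$,
which gives the quasihomogeneity relation
\[
EF=2F+v^2 .
\]

It remains to prove semisimplicity. Consider the open set on which $z^2\lm'$ in
$|z|\geq1$ and $z^2\bl'$ in $|z|\leq1$ have only simple zeros. It is dense.
Indeed, by \eqref{coord}, adding $\varepsilon$ to $e^u$ at fixed $w$, $v$ adds
$\pm\varepsilon$ to these two functions, and each has only finitely many
critical values in its region. On this set $J_p=\mathbb C$ for all $p\in C$. By
Proposition \ref{jacobi}, the tangent algebra is then the algebra
$\cH\oplus\mathbb C^C$ of functions on $S^1\cup C$ with pointwise
multiplication.
\end{proof}

The flat and canonical coordinates of \cite{CDM} were not needed in the proof.
They are recovered as follows.

\begin{remark}\label{tn}
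Put $t_n=[w^{-n}]/n$ for $n\neq0$ and $t_0=-[\log(w/z)]$; this form of the flat
coordinates appears in \cite{WZ}. For a field \eqref{flat},
\[
Yt_n=-\frac1{2\pi i}\oint_\Gamma\phi(w)\,w^{-n-1}dw
\]
is constant. If all these numbers vanish, then the Cauchy integral of $\phi$
vanishes on both sides of $\Gamma$, and so does its jump $\phi$. Thus the flat
covectors $dt_n$, $du$, $dv$ separate tangent vectors. The field
$\pal/\pal t_n$ is \eqref{flat} with $\phi=-w^n$ and $Yu=Yv=0$, and
$\langle\pal/\pal t_k,\pal/\pal t_l\rangle=\delta_{k+l,-1}$.
\end{remark}

\begin{remark}
Let $\sigma=\lm'/w'$. A point $p\in S^1$ is critical for the function
$\sigma_0\bl+(\sigma_0-1)\lm$ with the constant $\sigma_0=\sigma(p)$, and it is
nondegenerate if $\sigma'(p)\neq0$. The critical value is the canonical
coordinate $u_{\sigma_0}$ of \cite{CDM}, and its differential is
$X\mapsto\chi(X)(p)$. Both \eqref{coprod} and \eqref{cometric} are diagonal on
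these differentials. To see this, let $\xi_f(X)=[f\chi(X)]$ for $f\in\cH$. In
\eqref{V} with $\xi=\xi_f$ we have $h=0$ and $g=f\chi(Y)$, so that
$\chi(V)=\kappa g$ with $\kappa=-D\lm\,D\bl/Dw$. Since $\chi(e)=1$, at every
point of $M_0$
\[
\xi_{f_1}\cdot\xi_{f_2}=\xi_{\kappa f_1f_2},\qquad
\langle\xi_{f_1},\xi_{f_2}\rangle_*=[\kappa f_1f_2].
\]
These are, in integrated form, the delta-function relations by which
semisimplicity is expressed in \cite{CDM}.
\end{remark}

\begin{exam}
The tangent algebra is not semisimple at every point, even where $\sigma'$ has
no zeros on $S^1$. Take $\lm=z$ and $\bl=\varepsilon(z-\frac12)^3/z$ with small
$\varepsilon\neq0$. This point lies in $M_0$, and $\sigma'\neq0$ on $S^1$
because $\bl''=\varepsilon(2-\frac14z^{-3})$. But $\bl'$ has a double zero at
$\frac12$, so the summand $J_{1/2}$ contains a nonzero nilpotent.
\end{exam}

\section{Relation with the dispersionless Lax equations}\label{sec3}

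Let $\lm$ and $\bl$ depend on a spatial variable $x$, and put
$\{f,g\}=Df\,\pal_xg-Dg\,\pal_xf$. For a function $Q(\lm,\bl)$ with values in
$\cH$ write $Q_+=Q_{\geq0}$ and $Q_-=Q-Q_+$. We also admit $Q=-\log w$, with
$Q_+=-(\log(w/z))_{\geq0}$. Consider the flows
\begin{equation}\label{lax}
\pal_Q\lm=-\{Q_-,\lm\},\qquad\pal_Q\bl=\{Q_+,\bl\}.
\end{equation}
The choices $Q=\lm^n$ and $Q=-\bl^n$, $n\geq1$, give the dispersionless 2D Toda
hierarchy. The \emph{primary flow} of a flat field $X$ is the flow with
velocity $X\cdot(\pal_x\lm,\pal_x\bl)$. The following description is also due
to \cite{CDM}.

\begin{prop}
The primary flow of $\pal/\pal v$ is $\pal_x$, that of $\pal/\pal u$ is
\eqref{lax} with $Q=\bl$, and that of $\pal/\pal t_n$ is \eqref{lax} with
$Q=Q(w)$, $dQ/dw=-w^n$. They commute with the 2D Toda flows.
\end{prop}

\begin{proof}
The first claim holds because $\pal/\pal v=e$. For $X=\pal/\pal t_n$ and
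$Y=(\pal_x\lm,\pal_x\bl)$ we have $Xw=DQ$ and $\vp_XYw=\pal_xQ$. Hence
\[
X\lm=DQ_-,\qquad X\bl=DQ_+,\qquad A=\pal_xQ_-,\qquad\bar A=\pal_xQ_+,
\]
and \eqref{prod} is \eqref{lax}. For $X=\pal/\pal u$ the same four equalities
hold with $Q_\pm$ replaced by $\mp e^u/z$. This gives the flow of $Q=\bl$,
since $\bl_-=e^u/z$ and $\{\bl,\bl\}=0$.

All flows \eqref{lax} commute with $\pal_x$. For their mutual commutativity we
repeat the zero-curvature argument of \cite{CM}. By the chain rule
$\pal_RQ=-\{R_-,Q\}+Q_{\bl}R_\lm\{\lm,\bl\}$, and therefore
\[
\pal_RQ-\pal_QR=-\{R_-,Q\}+\{Q_-,R\}+\{R,Q\}=\{R_+,Q_+\}-\{R_-,Q_-\}.
\]
The last two brackets lie in $\cH_{\geq0}$ and $\cH_{<0}$ respectively. Thus
$\pal_RQ_\pm-\pal_QR_\pm=\pm\{R_\pm,Q_\pm\}$, and the Jacobi identity gives
$\pal_R\pal_Q=\pal_Q\pal_R$ on $\lm$ and on $\bl$.
\end{proof}

\section{Concluding remarks}

The proof separates the roles of the conditions defining $M_0$. Lemma
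\ref{tangent} and Proposition \ref{jacobi} use only $\bar u_{-1}\neq0$ and
$w'\neq0$ on $S^1$. The simplicity of $\Gamma$ is used to extend every vector
to a field \eqref{flat}. The position of the origin matters only for
$\log(w/z)$ and for the coordinates $t_n$.

We expect analogues of \eqref{prod} and \eqref{second} to shorten in the same
way the constructions of \cite{WX,WZ,MWZ}, where the symbols have poles of
higher order or several poles. We have not carried this out.

\end{document}
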